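# Extremal products of typical matrices have zero entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k$-tuple of real $d\times d$ matrices outside a meagre set of Hausdorff codimension at least one, all shift-invariant measures realizing the joint spectral radius have zero entropy. No domination or separation is assumed. For dominated tuples the same holds for minimizing measures.

## 1. Introduction

Fix $d,k\ge2$ and $A=(A_1,\dots,A_k)\in M_d(\mathbb R)^k$. For a word $w=w_0\cdots w_{n-1}$ put $A_w=A_{w_{n-1}}\cdots A_{w_0}$. The joint spectral radius is
$$\rho(A)=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}.$$
Let $T$ be the shift on $\{1,\dots,k\}^{\mathbb Z}$. A $T$-invariant probability measure has Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. It is *maximizing* if $\lambda_1=\log\rho(A)$, and *minimizing* if $\lambda_1$ is as small as possible. An invertible tuple is *dominated* if the ratio of the second to the first singular value of $A_w$ decays exponentially in $|w|$, uniformly in $w$.

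Bochi and Rams [BR, §1] asked whether optimizing measures typically have low complexity in this setting. Bochi raised the question again in his ICM article [B, §3].

**Previous results.** For Birkhoff averages, Morris [M] proved generic zero entropy, Contreras [C] generic periodicity, and Hao, Koval and Li [HKL] prevalent periodicity over subshifts of finite type. These results use perturbations in infinite-dimensional function spaces, whereas a tuple has only $kd^2$ parameters. Gao and Shen [GS] proved zero entropy for analytic potentials, not cohomologous to constants, over analytic expanding circle maps.

For matrices, the best results known to me are two-dimensional.

- Bochi and Rams [BR] proved zero entropy of maximizing and minimizing measures for dominated $2\times2$ tuples satisfying a non-overlapping condition. That condition is open but not typical.
- Mohammadpour [Mo] treated maximizing measures of pinching and twisting $SL_2(\mathbb R)$-tuples, assuming non-overlapping on the Mather set.
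- Maximizing measures have been determined for special families of $2\times2$ pairs [BM, JP, G].

Some hypothesis is necessary, even for irreducible tuples: [Mo] gives an example with positive entropy.

**New results.** Say that $A$ has *property (Z)* if all its maximizing measures have zero entropy and, when $A$ is dominated, so do all its minimizing measures. A *rescaling* of $A$ is a tuple $(t_1A_1,\dots,t_kA_k)$ with all $t_i\in\mathbb R\setminus\{0\}$.

**Theorem A.** *For all $d,k\ge2$ there is a meagre set $E\subset M_d(\mathbb R)^k$ with $\dim_HE\le kd^2-1$ such that every rescaling of every $A\notin E$ has property (Z).*

In particular, almost every tuple in $M_d(\mathbb R)^k$, and almost every tuple in $SL_d(\mathbb R)^k$, has property (Z). Domination cannot be dropped for minimizing measures [BR, Theorem 3]. Nor can "zero entropy" be replaced by "periodic" in Theorem A, since an open set of pairs has rescalings without periodic maximizing measures [JP].

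**Corollary B.** *For $A$ outside a meagre set of dimension at most $kd^2-1$,*
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log\#\{w:|w|=n,\ \|A_w\|\ge e^{-\varepsilon n}\rho(A)^n\}=0 .$$

There is also an explicit criterion. Call an invertible tuple *freely irreducible* if every non-abelian subgroup of the free group $F_k$ acts irreducibly over $\mathbb C$ in the representation that the tuple defines.

**Theorem C.** *Let $A$ be a rescaling of a freely irreducible tuple with real algebraic entries. Every ergodic maximizing measure with $\lambda_1>\lambda_2$ has zero entropy. If $A$ is dominated, so does every minimizing measure. If $d=2$, every rescaling of an algebraic tuple that freely generates a free group has property (Z).*

We do not prove Maesumi's conjecture that almost every tuple has a periodic maximizing measure (see [B]), nor that (Z) holds on an open dense set.

**Method.** The main idea comes from the work of Farre, Landesberg and Minsky on horocycle orbit closures [FLM, §§7, 9.1]. There a tight Lipschitz function calibrates a lamination of minimizing geodesics. Joining the past of one leaf to the future of another has a cost, given by a Bruhat coordinate, which vanishes when the new geodesic is again calibrated. Zariski density prevents this algebraic quantity from vanishing identically. Related cross-ratio inequalities in dimension two appear in [BR], building on [BM].

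Here an extremal norm replaces the tight function, and the cost is the logarithm of a matrix coefficient. Positive entropy provides many almost costless crossings (§2). This is impossible if the products involved span the matrix algebra with exponential lower bounds (§6).

For algebraic tuples, Liouville's inequality gives those bounds. For typical tuples we must find determinants that vanish to bounded order in the parameters, in the spirit of Hochman's higher-order transversality [H]. We do this in §§4–5, without any uniform hyperbolicity.

## 2. Calibration

Let $A$ be invertible and let $\mu$ be ergodic, with entropy $h$. Let $\mathcal L$ be the set of words of positive measure. For $1\le r<d$ put
$$B_i=\wedge^rA_i,\qquad D=\binom dr\ge2.$$
Norms are Euclidean unless indicated. Call $(A,\mu,r)$ *calibrated* if, for some $C,\kappa>0$, the following hold.

- **(H1)** $C^{-1}\le\|B_w\|\le C$ for all $w\in\mathcal L$.
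- **(H2)** The top $\mu$-exponent of $\wedge^2B$ is negative.
- **(H3)** There are sets $G_N\subset\mathcal L$ of words of length $N$ with $\mu(G_N)\to1$, and for $p\in G_N$ a vector $\hat v_p$ and a covector $\hat f_p$ of norm at most $C$, such that
$$\big|\,|\hat f_qB_w\hat v_p|-1\,\big|\le Ce^{-\kappa N}\qquad(p,q\in G_N,\ pwq\in\mathcal L).$$

**Lemma 1.** *(a) If $A$ is irreducible, $\rho(A)=1$, $\mu$ is maximizing and $\lambda_1=\lambda_r>\lambda_{r+1}$, then $(A,\mu,r)$ is calibrated.*

*(b) If $A$ is dominated and $\mu$ is minimizing with $\lambda_1=0$, then $(A,\mu,1)$ is calibrated.*

*Proof.* (a) An irreducible tuple with $\rho=1$ generates a bounded semigroup, by Barabanov's theorem [J, §2.1]. So $|y|_*=\sup_w|B_wy|$, including the empty word, is a norm in which $\|B_i\|_*\le1$. Since
$$0=\inf_n\frac1n\int\log\|B_{x_{[0,n)}}\|_*\,d\mu,$$
we have $\|B_w\|_*=1$ on $\mathcal L$. This gives (H1), and the gap $\lambda_r>\lambda_{r+1}$ gives (H2).

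For small $\kappa$, the set $G_N=\{p\in\mathcal L:|p|=N,\ \|\wedge^2B_p\|\le e^{-\kappa N}\}$ has measure tending to one. For $p\in G_N$ write $B_p=\hat v_p\hat f_p+O(e^{-\kappa N})$, with both factors of $*$-norm one. Then
$$1=\|B_qB_wB_p\|_*=|\hat f_qB_w\hat v_p|+O(e^{-\kappa N}).$$

(b) By [BG] the cocycle has a dominated splitting with a one-dimensional dominant bundle. This line is a Hölder function of the past $x_{(-\infty,0)}$. If $e(x)$ is a unit vector in it, then $\|A_{x_{[0,n)}}\|\asymp|A_{x_{[0,n)}}e(x)|$.

Put $\psi(x)=\log|A_{x_0}e(x)|$. Its minimal ergodic average is zero. Mañé's lemma [B, §1], applied to $\psi\circ T^{-1}$ on the one-sided shift of pasts, gives a Hölder function $g$ of the past with $\psi+g\circ T-g\ge0$. Equality holds on $\operatorname{supp}\mu$. There the vector $\hat v(x)=e^{-g(x)}e(x)$ satisfies $A_{x_0}\hat v(x)=\pm\hat v(Tx)$. This gives (H1), and (H2) follows from domination.

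For $p\in\mathcal L$ of length $N$, let $\hat v_p=\hat v(x)$ for some past ending in $p$. Choose uniformly bounded covectors $\phi_p$ with $\phi_p\hat v_p=1$, and put $\hat f_p=\phi_pA_p$. If $pwq\in\mathcal L$, then $A_qA_w\hat v_p=\pm\hat v_q+O(e^{-\kappa N})$ by Hölder continuity. This gives (H3). ∎

## 3. Boxes and determinants

By the Shannon–McMillan–Breiman theorem, fix sets $\mathcal T_n$ of words of length $n$ with $\mu(\mathcal T_n)\to1$ and $|\mathcal T_n|=e^{hn+o(n)}$. The next lemma is Erdős's box argument.

**Lemma 2.** *Let $W\subset Y_0\times\dots\times Y_s$ have density $\theta$, where the $Y_i$ are finite and $\theta^{3^s}>3s/\min_{i\ge1}|Y_i|$. Then $W$ contains a set $\{p\}\times X_1\times\dots\times X_s$ with all $|X_i|=3$.*

*Proof.* Fix $p$ whose fibre has density at least $\theta$. Take three independent uniform samples from each $Y_i$, $i\ge1$. By $s$ applications of Jensen's inequality, all $3^s$ resulting points lie in the fibre with probability at least $\theta^{3^s}$. Some sample is repeated with probability at most $3s/\min|Y_i|$. ∎

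**Lemma 3.** *Let $G\in GL_D(\mathbb C)^k$ be freely irreducible, and let each of $X_1,\dots,X_{D^2}$ consist of three distinct words of length $n$. Then the matrices $G_u$, $u\in X_1\cdots X_{D^2}$, span $M_D(\mathbb C)$.*

*Proof.* Let $U,U',U''\in F_k$ be distinct positive words of equal length. The element $U^{-1}U'$ is conjugate to a cyclically reduced word with one negative block and one positive block, so it is not a proper power. If $U^{-1}U'$ and $U^{-1}U''$ commuted, they would therefore be mutually inverse. Then $U''^{-1}U'$ would be a square, which is impossible for the same reason. So they generate a non-abelian group.

Let $V_j=\operatorname{span}\{G_u:u\in X_1\cdots X_j\}$, so that $V_j=\sum_{u\in X_j}G_uV_{j-1}$. If $\dim V_j=\dim V_{j-1}$, then $V_{j-1}$ is invariant under left multiplication by all $G_u^{-1}G_{u'}$ with $u,u'\in X_j$. By Burnside's theorem it is a left ideal. It contains an invertible matrix, so it equals $M_D(\mathbb C)$. Thus the dimension increases until it reaches $D^2$. ∎

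For a list $S$ of $D^2$ words of a common length $n$, define
$$P_S(A)=\det(\wedge^rA_u)_{u\in S},$$
regarding each matrix as a column of length $D^2$. This is an integer polynomial in the $\nu=kd^2$ entries of $A$. It has degree $O(n)$ and coefficients of size $e^{O(n)}$, and it is homogeneous in each $A_i$.

Breuillard, Green, Guralnick and Tao [BGGT] proved that $SL_d(\mathbb C)$ contains a free group of rank two, hence one of rank $k$, all of whose non-abelian subgroups are Zariski dense. Applying Lemma 3 to its $r$-th exterior power gives:

$$\text{every product }X_1\cdots X_{D^2}\text{ as in Lemma 3 contains a list }S\text{ with }P_S\not\equiv0.\tag{1}$$

Call a set $Y$ of words of length $n$ *$K$-spanning* if every linear functional $\phi$ on $M_D(\mathbb R)$ satisfies
$$\|\phi\|\le e^{Kn}\max_{w\in Y}|\phi(B_w)|.$$
By Cramer's rule, if $Y$ contains $S$ with $|P_S(A)|\ge e^{-Cn}$, then $Y$ is $K$-spanning for some $K=K(A,C)$.

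Let $\mathcal P_n$ be the set of nonzero partial derivatives, of all orders including zero, of the $P_S$ with words of length $n$ and $1\le r<d$. Then $|\mathcal P_n|\le e^{C_0n}$ for some $C_0$. Call $A$ *Diophantine* if, for some $K$ and all large $n$, its distance to the real zero set of each $Q\in\mathcal P_n$ is at least $e^{-Kn}$.

**Lemma 4.** *The set of non-Diophantine tuples is invariant under rescaling and has dimension at most $\nu-1$. If $A$ is Diophantine, then for each $m$ there is $K_m$ such that, for large $n$ and lists $S$ of words of length $n$,*
$$\max_{|\alpha|\le m}|\partial^\alpha P_S(A)|\ge e^{-n}\quad\Longrightarrow\quad|P_S(A)|\ge e^{-K_mn}.$$

*Proof.* Rescaling is bi-Lipschitz and preserves each zero set, which gives the invariance.

By Wongkew [W], inside a fixed ball the $\varepsilon$-neighbourhood of the zero set of a nonzero polynomial of degree $O(n)$ has volume $O(n^\nu\varepsilon)$. It is therefore covered by $O(n^\nu\varepsilon^{1-\nu})$ balls of radius $\varepsilon$. Take $\varepsilon=e^{-Kn}$. For $\tau>0$ and $K>C_0/\tau$, the series $\sum_n e^{C_0n}n^\nu e^{-K\tau n}$ converges. Hence the non-Diophantine set has zero $(\nu-1+\tau)$-dimensional Hausdorff measure.

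Finally, let $Q=\partial^\alpha P_S$ with $|\alpha|<m$, and suppose $g=|\partial_jQ(A)|\ge e^{-Cn}$. Let $M=e^{O_m(n)}$ bound $|\partial_j^2Q|$ on the unit ball about $A$, and put $t=\min(e^{-Kn},g/M)$. Since $Q$ does not change sign within distance $t$ of $A$, Taylor's formula gives
$$|Q(A)|\ge gt-Mt^2/2\ge gt/2\ge e^{-C'n}.$$
Apply this at most $m$ times. ∎

## 4. Formal Oseledets directions

In §§4–5, $(A,\mu,r)$ is calibrated and $h>0$. Positive constants $c,C$ depend only on this triple and may change from line to line.

For $z\in M_d(\mathbb C)^k=\mathbb C^\nu$ put $B_i(z)=\wedge^r(A_i+z_i)$. Write $\|F\|_t$ for the supremum of $|F|$ on the polydisc of radius $t$ about $0$. Write $|F|_m$ for the sum of the norms of the Taylor coefficients of degree at most $m$. This seminorm is submultiplicative.

Expanding the product and applying (H1) to subwords gives
$$\|B_w\|_t\le Ce^{Ct|w|}\qquad(w\in\mathcal L,\ t\le1).\tag{2}$$

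The sequence $\log\|\wedge^2B_{x_{[0,n)}}\|_{\eta_0}$ is subadditive. By (H2) and continuity, one of its terms has negative integral when $\eta_0\in(0,1)$ is small. Fix such an $\eta_0$, and choose $\chi>0$ so that the Kingman limit is less than $-\chi$. Call $w\in\mathcal L$ *contracting* if
$$\|\wedge^2B_w\|_{\eta_0}\le e^{-\chi|w|}.$$
Let $\Omega^-_{n_0}$ be the compact set of pasts all of whose suffixes of length at least $n_0$ are contracting. Define $\Omega^+_{n_0}$ similarly, using futures and prefixes. By Kingman's theorem for $T$ and $T^{-1}$, we have $\mu(\Omega_{n_0}^\pm)\to1$ as $n_0\to\infty$.

For $w\in\mathcal L$ of length $n$, choose real unit vectors with $B_w(0)e'_w=\|B_w(0)\|e_w$. Set
$$s_w(z)=e_w^{\mathsf T}B_w(z)e'_w,\qquad v_w=\frac{B_we'_w}{s_w},\qquad f_w=\frac{e_w^{\mathsf T}B_w}{s_w}.$$
By (H1), (2) and the Schwarz lemma, $s_w^{\pm1},v_w,f_w$ are holomorphic and bounded by $C$ on the polydisc of radius $c/n$.

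For every matrix $M$ and unit vector $e$,
$$|(e^{\mathsf T}My)My'-(e^{\mathsf T}My')My|\le C\|\wedge^2M\|\,|y|\,|y'|.\tag{3}$$
Consequently, if $w$ is contracting and $i$ is a letter with $iw\in\mathcal L$, then for a suitable sign,
$$\|B_w/s_w-v_wf_w\|_{c/n}\le Ce^{-\chi n},\qquad\|v_{iw}\mp v_w\|_{c/(n+1)}\le Ce^{-\chi n}.\tag{4}$$
For the second estimate, (3) gives $v_{iw}=(e_w^{\mathsf T}v_{iw})v_w+O(e^{-\chi n})$. At $z=0$ this shows $e_{iw}=\pm e_w+O(e^{-\chi n})$. Since $e_{iw}^{\mathsf T}v_{iw}=1$, the scalar factor is $\pm1+O(e^{-\chi n})$. The same estimate holds for $f_{wi}\mp f_w$.

By Cauchy's estimates, for $x\in\Omega_{n_0}^-$ the Taylor coefficients of $\pm v_{x_{[-n,0)}}$ converge, for suitable signs. Their limits define a vector $v(x)$ of formal power series, up to sign. Suppose all suffixes of $w$ of length at least $n_0$ are contracting, and $w$ and $x$ share their last $\ell\ge n_0$ letters. Summing (4) gives
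$$|v_w\mp v(x)|_m\le C_m\ell^me^{-\chi\ell}.\tag{5}$$
In particular, $v$ is coefficientwise continuous on $\Omega^-_{n_0}$, up to sign. In the same way, each $y\in\Omega_{n_0}^+$ has a formal covector $f(y)$ with the analogous properties.

We do not know that these series converge. We show that a formal determinant identity between them nevertheless has consequences on a polydisc of fixed size. The argument is modelled on quasi-analyticity in the sense of Bernstein and Gonchar.

**Lemma 5.** *For polynomials $g$ and $P\not\equiv0$, and $t>0$,*
$$\|gP\|_{t/64}\ge|g(0)|\,\|P\|_t^6\,\|P\|_{256t}^{-5}.$$

*Proof.* Choose $z_0$ realizing $\|P\|_t$. The function $u(\zeta)=\log(|P(\zeta z_0)|/\|P\|_{256t})$ is subharmonic and nonpositive for $|\zeta|\le256$. Let $\bar u(R)$ be its mean on $|\zeta|=R$. Poisson's inequality gives $\bar u(2)\ge3u(1)$. Convexity in $\log R$ gives
$$\bar u(1/64)\ge2\bar u(2)-\bar u(256)\ge6u(1).$$
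The mean of $\log|g(\zeta z_0)|$ on $|\zeta|=1/64$ is at least $\log|g(0)|$. Add the two inequalities. ∎

**Lemma 6.** *Put $\delta=\chi/8$. There are $\eta>0$ and $N_1$ with the following property. Suppose $x^1,\dots,x^D\in\Omega^-_{n_0}$ satisfy $\det(v(x^1),\dots,v(x^D))=0$. Then for all $N\ge\max(n_0,N_1)$ and all unit vectors $y_i$,*
$$\|\det(B_{w_1}y_1,\dots,B_{w_D}y_D)\|_\eta<e^{-\delta N},\qquad w_i=x^i_{[-N,0)}.$$

*Proof.* Denote this determinant by $P$. Put $w_i'=x^i_{[-8N,0)}$ and $P'=\det(B_{w_i'}e'_{w_i'})_i$. We first show that, for $\eta$ small and $N_1$ large,
$$t\le\eta,\quad\|P\|_t\ge e^{-\delta N}\quad\Longrightarrow\quad\|P'\|_{t/64}\ge e^{-8\delta N}.\tag{6}$$
Take $256\eta\le\eta_0$. Write $B_{w_i'}e'_{w_i'}=B_{w_i}y_i'$, where $\|y_i'\|_\eta\le Ce^{C\eta N}$ by (2). Put
$$g=\prod_ie_{w_i}^{\mathsf T}B_{w_i}y_i',\qquad g'=\prod_ie_{w_i}^{\mathsf T}B_{w_i}y_i.$$
By (2), (3) and multilinearity,
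$$\|g'P'-gP\|_\eta\le Ce^{(C\eta-\chi)N},\qquad\|g'\|_\eta+\|P\|_{256\eta}\le Ce^{C\eta N}.$$
Also $|g(0)|\ge c$, by (H1) and because $e_{w_i'}=\pm e_{w_i}+O(e^{-\chi N})$. Lemma 5 now gives $\|gP\|_{t/64}\ge ce^{-(6\delta+C\eta)N}$. Choose $\eta$ so that $C\eta\le\delta/2$ in all these estimates. Then $\|P'\|_{t/64}\ge ce^{-7\delta N}$ for large $N$, proving (6).

Suppose the lemma fails. Put $F_n=\det(v_{x^i_{[-n,0)}})_i$, with signs chosen as in the definition of $v$. Iterating (6) gives
$$\|F_M\|_t\ge ce^{-\delta M},\qquad M=8^lN,\quad t=64^{-l}\eta,\tag{7}$$
for all large $l$. Note that $Mt\to0$ as $l\to\infty$.

Let $F_n^{[j]}$ be the homogeneous part of degree $j$. By hypothesis, $F_n^{[j]}\to0$ as $n\to\infty$. Take $l$ so large that $\theta=(M+1)t/c\le e^{-2}$, with $c$ as in (4). For $j\le\chi M/2$, Cauchy's estimates and (4) give
$$\|F_M^{[j]}\|_t\le C\theta^j\sum_{n\ge M}e^{-\chi n}\Big(\frac{n+1}{M+1}\Big)^j\le C\theta^je^{-\chi M}.$$
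For $j>\chi M/2$ we use $\|F_M^{[j]}\|_t\le C\theta^j$. Summing gives $\|F_M\|_t\le Ce^{-\chi M}$, which contradicts (7). ∎

**Proposition 7.** *For almost every future, $D$ independent samples $x^1,\dots,x^D$ from the conditional law of the past satisfy $\det(v(x^i))_i\ne0$ with positive probability. The same holds for $f$, with past and future exchanged.*

*Proof.* Suppose the first assertion fails for a positive-measure set of futures, which we call bad. Choose $n_0$ so that, with positive probability, the future is bad and the past lies in $\Omega^-_{n_0}$.

For a bad future, restrict the conditional law of the past to $\Omega^-_{n_0}$, and let $\Sigma$ be its support. By continuity, $\det(v(x^i))_i=0$ on all of $\Sigma^D$.

Fix an integer $L$, put $N=(L+D^2)n$, and let $n\to\infty$. With probability tending to one, the word $x_{[-N,0)}$ belongs to $\mathcal T_{Ln}\mathcal T_n^{D^2}$ and has conditional probability $e^{-hN+o(n)}$ given the future. The latter follows from the chain rule and Birkhoff's theorem for the information function.

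Hence, for each large $n$, there is a bad future for which the length-$N$ suffixes of $\Sigma$ include $e^{hN-o(n)}$ words of $\mathcal T_{Ln}\mathcal T_n^{D^2}$. These have density $e^{-o(n)}$. Since $h>0$, Lemma 2 and (1) give a word $p$ and a list $S$ of words of length $D^2n$ such that $P_S\not\equiv0$ and every $pu$, $u\in S$, is such a suffix.

Put $P(z)=P_S(A+z)$. In what follows, $C$ is independent of $L$. A nonzero integer polynomial has supremum at least one on the unit torus. Bernstein's inequality $\|P\|_R\le(R/t)^{\deg P}\|P\|_t$, for $R\ge t$, therefore gives $\|P\|_{64\eta}\ge e^{-Cn}$. By Lemma 5 and (H1),
$$\|s_pP\|_\eta\ge e^{-Cn}.\tag{8}$$

Let $b_1,\dots,b_D$ be the standard basis. Cramer's rule gives polynomials $\alpha_{iu}$ with $\|\alpha_{iu}\|_\eta\le e^{Cn}$ and
$$P\,b_ie_p^{\mathsf T}=\sum_{u\in S}\alpha_{iu}B_u.$$
Applying this to $B_pe'_p$ gives $s_pP\,b_i=\sum_u\alpha_{iu}B_{pu}e_p'$. Take the determinant of these $D$ vectors and use Lemma 6:
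$$\|s_pP\|_\eta^D\le e^{Cn-\delta N}.$$
For large $L$ this contradicts (8).

The argument used only (H1), (H2) and $h>0$. These are preserved by transposing the matrices and reversing time, which gives the assertion for $f$. ∎

## 5. Spanning survives conditioning

We write $H$ for Shannon entropy and $I$ for mutual information. Since $H(x_{[0,n)})=hn+o(n)$, the following holds. If an interval of length $O(n)$ is cut into a fixed number of blocks, then any two disjoint collections of these blocks have mutual information $o(n)$.

**Proposition 8.** *Suppose also that $A$ is Diophantine. There is $K$, depending only on $(A,\mu,r)$, with the following property. For each $n$, let $x$ have law $\mu$ and let $\xi$ be a finite-valued random variable on the same probability space, with $I(x_{[0,n)};\xi)=o(n)$. Then for large $n$, with probability at least $9/10$, the set*
$$Y(\xi)=\{w:\Pr(x_{[0,n)}=w\mid\xi)>0\}$$
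*is $K$-spanning.*

*Proof.* **Step 1: constants.** By Proposition 7 there are $m_0$ and $\gamma>0$ such that each of the inequalities
$$|\det(v(x^i))_i|_{m_0}\ge\gamma,\qquad|\det(f(y^j))_j|_{m_0}\ge\gamma\tag{9}$$
has conditional probability at least $\gamma$, outside a set of futures (respectively pasts) of measure at most $1/30$.

Put $m=2Dm_0$ and $\varepsilon=\gamma^2/(300D^2)$. Choose $n_0$ so that $\Omega^\pm=\Omega^\pm_{n_0}$ have measure greater than $1-\varepsilon$.

The $D^2$ matrices $v(x^i)f(y^j)$, regarded as columns, have determinant
$$\Delta=\pm\det(v(x^i))_i^D\,\det(f(y^j))_j^D.$$
Under (9), $\Delta$ has a nonzero coefficient of degree at most $m$. By compactness there is $\gamma'>0$ such that $|\Delta|_m\ge2\gamma'$ whenever $x^i\in\Omega^-$ and $y^j\in\Omega^+$ satisfy (9).

By (4) and (5), we can now fix $\ell\ge n_0$ with the following property.

> $(*)$ Let $x^i\in\Omega^-$ and $y^j\in\Omega^+$ satisfy (9). Let $w^{ij}$ be words whose prefixes and suffixes of length at least $n_0$ are all contracting. Suppose $w^{ij}$ shares its first $\ell$ letters with $y^j$ and its last $\ell$ letters with $x^i$. Then $|\det(B_{w^{ij}}/s_{w^{ij}})_{i,j}|_m\ge\gamma'$.

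**Step 2: two almost independent windows.** Put $J=\lfloor n/(3\ell)\rfloor$. For $0\le l<J$ let
$$U_l=x_{[l\ell,(l+1)\ell)},\qquad V_l=x_{[n-(l+1)\ell,\,n-l\ell)}.$$
Consider three conditional laws:

- $\alpha_l$, the law of $U_l$ given $U_{<l}$;
- $\beta_l$, the law of $V_l$ given $V_{<l}$;
- $\pi_l$, the law of $(U_l,V_l)$ given $\mathcal F_l=(\xi,U_{<l},V_{<l})$.

Writing $U=U_{<J}$ and $V=V_{<J}$, the chain rule gives
$$\sum_{l<J}\mathbb E\,\mathrm{KL}(\pi_l\,\|\,\alpha_l\otimes\beta_l)=H(U)+H(V)-H(U,V\mid\xi)=I(U;V)+I(U,V;\xi)=o(n).$$
Choose $l\in[J/2,J)$ whose term is $o(1)$, and put $a=l\ell$ and $b=n-l\ell$.

Given $(x,\xi)$, draw independently

- pasts $x^1,\dots,x^D$ from $\mu$ conditioned on the future of $T^bx$;
- futures $y^1,\dots,y^D$ from $\mu$ conditioned on the past of $T^ax$.

Since $l\to\infty$, martingale convergence and Pinsker's inequality show that the conditional law of each pair $(y^j_{[0,\ell)},x^i_{[-\ell,0)})$ is within expected total variation $o(1)$ of $\pi_l$.

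**Step 3: filling the gap.** Let $\mathcal G$ be the event that the future of $T^ax$ lies in $\Omega^+$ and the past of $T^bx$ lies in $\Omega^-$. Let $\Gamma$ be the set of pairs of words $(u,u')$ with
$$\Pr(U_l=u,\ V_l=u',\ \mathcal G\mid\mathcal F_l)>0.$$
Then $\mathbb E\,\pi_l(\Gamma^c)\le\Pr(\mathcal G^c)\le2\varepsilon$.

Say that the draw fails if some $x^i\notin\Omega^-$, some $y^j\notin\Omega^+$, or some pair $(y^j_{[0,\ell)},x^i_{[-\ell,0)})$ lies outside $\Gamma$. The failure probability is at most
$$2D\varepsilon+2D^2\varepsilon+o(1)<\gamma^2/30.$$
By Markov's inequality, the conditional failure probability given $(x,\xi)$ is less than $\gamma^2$ outside an event of probability at most $1/30$. Outside a further event of probability at most $2/30$, both inequalities (9) hold with conditional probability at least $\gamma^2$. So, with probability at least $9/10$, some draw satisfies (9) and does not fail.

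For such a draw, the definition of $\Gamma$ provides words $w^{ij}$ of length $b-a\ge n/3$ that satisfy the hypotheses of $(*)$, with
$$w_-w^{ij}w_+\in Y(\xi),\qquad w_-=x_{[0,a)},\quad w_+=x_{[b,n)}.$$
Let $S=(w^{ij})$. Since $|1/s_{w^{ij}}|_m\le C_mn^m$, property $(*)$ gives
$$|P_S(A+\cdot)|_m\ge\gamma'(C_mn^m)^{-D^2}.$$
For large $n$, Lemma 4 yields $|P_S(A)|\ge e^{-K_mn}$. Adding the common prefix and suffix multiplies $P_S(A)$ by $(\det B_{w_-}\det B_{w_+})^D$, which has modulus at least $e^{-Cn}$. Hence $Y(\xi)$ is $K$-spanning, with $K$ independent of the variables $\xi$. ∎

## 6. Proofs of the theorems

From now on all matrices are evaluated at $z=0$.

**Proposition 9.** *If $A$ is Diophantine and $(A,\mu,r)$ is calibrated, then $h=0$.*

*Proof.* Suppose $h>0$. Take $K$ from Proposition 8, and fix an integer $L$ with $\kappa L>2K$.

Let $pwuq$ be a $\mu$-random word with $|p|=|q|=Ln$ and $|w|=|u|=n$. Let $u'$ be a conditionally independent copy of $u$ given $(p,w,q)$. With probability tending to one, $p,q\in G_{Ln}$. In that case (H3) gives signs $\sigma,\sigma'$ with
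$$\hat f_qB_uB_w\hat v_p=\sigma+O(e^{-\kappa Ln}),\qquad\hat f_qB_{u'}B_w\hat v_p=\sigma'+O(e^{-\kappa Ln}).\tag{10}$$
In particular $|\hat v_p|,|\hat f_q|\ge c$. Otherwise put $\sigma=\sigma'=1$.

*First vary $w$.* Let $\xi=(p,q,u,u',\sigma,\sigma')$. Conditional independence gives
$$I(w;\xi)\le I(w;p,q)+2I(w;u\mid p,q)+\log4=o(n).$$
When $p,q\in G_{Ln}$, the functional $M\mapsto(\sigma\hat f_qB_u-\sigma'\hat f_qB_{u'})M\hat v_p$ is $O(e^{-\kappa Ln})$ on every $B_w$ with $w\in Y(\xi)$, by (10). Let $\mathcal E$ be the event that $q\in G_{Ln}$, $|\hat f_q|\ge c$, and
$$\min_\pm|\hat f_qB_u\pm\hat f_qB_{u'}|\le Ce^{(K-\kappa L)n}.\tag{11}$$
By Proposition 8, $\Pr(\mathcal E)\ge4/5$ for large $n$.

*Then vary $u$.* Let $\xi'=(q,u',1_{\mathcal E})$. We have
$$I(u;\xi')\le I(u;p,w,q)+\log2=o(n).$$
Apply Proposition 8 to the block $u$. It gives a value of $\xi'$ for which $\mathcal E$ holds and the conditional support $Y'$ of $u$ is $K$-spanning.

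Since $D\ge2$, there is a unit vector $y$ with $\hat f_qB_{u'}y=0$. By (11), $|\hat f_qB_uy|\le Ce^{(K-\kappa L)n}$ for all $u\in Y'$. Therefore
$$c\le|\hat f_q|\le Ce^{(2K-\kappa L)n},$$
which is false for large $n$. ∎

**Proof of Theorem A.** Let $E'$ be the set of tuples that

1. contain a singular matrix, or
2. are reducible over $\mathbb R$, or
3. have two entries $A_i,A_j$, $i\ne j$, that are similarities for a common inner product, or
4. are not Diophantine.

The first three sets are semialgebraic of positive codimension. Indeed, preserving some subspace of dimension $j$ has codimension at least $(k-1)j(d-j)$, and the pairs in item 3 form a set of dimension at most $(3d^2-d)/2+1<2d^2$. By Lemma 4, $\dim_HE'\le\nu-1$. The set $E'$ is invariant under rescaling.

Let $A\notin E'$, and suppose (Z) fails. By ergodic decomposition, it fails for an ergodic measure $\mu$. Multiply all the matrices by a common scalar so that $\lambda_1(\mu)=0$. Lemma 1 and Proposition 9 give a contradiction, unless $\mu$ is maximizing and $\lambda_1=\dots=\lambda_d$.

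In that remaining case, all the $A_i$ map the unit ball of some norm into itself, and $\int\log|\det A_{x_0}|\,d\mu=0$. So each letter of positive measure has $|\det A_i|=1$. Its matrix preserves the ball, and hence the John ellipsoid of the ball. Positive entropy requires two such letters, which item 3 excludes. Thus $A$ has property (Z).

Let $E\subset E'$ consist of the tuples in item 1 and all rescalings of invertible tuples that fail (Z). It remains to show that $E$ is meagre.

Entropy and $(A,\mu)\mapsto\lambda_1$ are upper semicontinuous, and $\rho$ is continuous [J]. So, for each $j$, the tuples having a maximizing measure of entropy at least $1/j$ form a closed set. On the open set of dominated tuples, $\lambda_1$ is jointly continuous, so the corresponding set for minimizing measures is relatively closed. Hence $E$ is $\sigma$-compact. It has Lebesgue measure zero, so it is meagre. ∎

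**Proof of Corollary B.** Let $A\notin E$ be irreducible. Normalize $\rho(A)=1$ and take a norm with all $\|A_i\|_*\le1$. Let $Z$ be the subshift of sequences all of whose subwords have norm one. Every invariant measure on $Z$ is maximizing, so $h_{\rm top}(Z)=0$ by the variational principle.

The words of norm one are closed under taking subwords. By compactness, their subwords of any fixed length that lie far enough from both ends occur in $Z$. Hence the number of words of norm one grows subexponentially.

Given $\tau>0$, choose $\ell$ such that at most $e^{\tau\ell}$ words of length $\ell$ have norm one. The others have norm at most $e^{-c}$ for some $c>0$. Cut a word of length $n$ with $\|A_w\|\ge e^{-\varepsilon n}$ into blocks of length $\ell$. At most $\varepsilon n/c+O(1)$ blocks are of the second kind. Counting their positions and values bounds the limit in the corollary by $\tau$. ∎

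**Proof of Theorem C.** It suffices to consider ergodic $\mu$. After normalization, $(A,\mu,1)$ is calibrated by Lemma 1. Suppose $h>0$, put $s=d^2$, and fix $L$.

Consider the words $pu_1\cdots u_{2s}q\in\mathcal L$ with $p,q\in G_{Ln}\cap\mathcal T_{Ln}$ and $u_i\in\mathcal T_n$. Their total measure tends to one, so they have density $e^{-o(n)}$ in $\mathcal T_{Ln}^2\times\mathcal T_n^{2s}$. At least half of them give the same sign $\sigma$ in (H3). Lemma 2 provides $p,q$ and products of three-element sets $Y=X_1\cdots X_s$ and $Y'=X_{s+1}\cdots X_{2s}$ with
$$\hat f_qA_uA_w\hat v_p=\sigma+O(e^{-\kappa Ln})\qquad(w\in Y,\ u\in Y').$$

By Lemma 3, each of $Y,Y'$ contains a list $S$ with $P_S(A)\ne0$. Liouville's inequality and homogeneity give $|P_S(A)|\ge e^{-Cn}$. So both sets are $K$-spanning, with $K$ independent of $L$. Varying $w$ and then $u$, as in Proposition 9, gives $c\le Ce^{(2sK-\kappa L)n}$. This is a contradiction for large $L$.

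Finally, let $d=2$ and let the algebraic tuple freely generate a free group. Its non-abelian subgroups are not solvable, so they are irreducible over $\mathbb C$. A positive-entropy ergodic maximizing measure with $\lambda_1=\lambda_2$ would make two generators similarities for a common inner product, as in the proof of Theorem A. They would then generate a solvable group, which is impossible. ∎
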